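\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Finite Discrete Spectrum of the Benjamin-Ono Operator]{Characterization and Size of Finite Discrete Spectrum of the Benjamin-Ono Scattering Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A necessary and sufficient condition is given for the Lax operator of the Benjamin-Ono equation to have at most $n$ negative eigenvalues. It applies to every real potential $u\in H^s(\R)$, $s>-\frac12$, and yields the critical decay $\pi/(4|x|\log^2|x|)$ for finiteness. Under one logarithmic moment, a sum rule identifies the averaged excess over the Weyl law with the logarithmic Hardy-Littlewood-Sobolev deficit. This bounds the number of eigenvalues, optimally up to the factor $e/(e-1)$. When $u,xu\in L^2$, the number is less than $1+(\|u\|_2\|xu\|_2/2\pi)^{1/2}$, and this bound is sharp.
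\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Benjamin-Ono equation
\begin{equation}\label{eq:BO}
u_t+2uu_x-Hu_{xx}=0
\end{equation}
for a real function $u$, with $H$ the Hilbert transform. We put $D=-i\partial_x$ and $|D|=H\partial_x$, so that
\begin{equation}\label{eq:absD}
|D|\psi(x)=\text{P.V.}\,\frac1\pi\int_\R\frac{\psi(x)-\psi(y)}{(x-y)^2}\,dy.
\end{equation}

Benjamin \cite{Ben} and Ono \cite{Ono} proposed \eqref{eq:BO} as a model of internal waves in deep water. Its Lax pair is due to Nakamura \cite{Nak} and to Bock and Kruskal \cite{BK}. In the inverse scattering scheme of Fokas and Ablowitz \cite{FA}, each negative eigenvalue of the Lax operator produces one soliton. For regular, localized data this picture has been proved by Gassot, G\'erard and Miller \cite{GGM}. Counting the eigenvalues therefore counts the solitons that emerge from the data.

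Let $C_\pm$ be the projections of $L^2(\R)$ onto the Hardy spaces $H^\pm$, and let $H^r_+=H^r(\R)\cap H^+$. The operator $L_u=D-C_+uC_+$ is defined by the form
\[
Q_u(f)=(Df,f)-\langle u,|f|^2\rangle,\qquad f\in H^{1/2}_+.
\]
We use the following facts from \cite{KLV}. For real $u\in H^s$, $s>-\frac12$, one has $|\langle u,|f|^2\rangle|\le C_s\|u\|_{H^s}\|f\|_{H^{1/2}}^2$. This term has relative form bound zero, and $L_u$ is self-adjoint with essential spectrum $[0,\infty)$. Denote by $N(u)$ the number of negative eigenvalues. It equals the \emph{index} of $Q_u$, the supremum of the dimensions of subspaces on which $Q_u$ is negative definite.

Wu \cite{Wu} proved that if $u\in L^1\cap L^\infty$ and $xu\in L^2$, then $N(u)<\infty$ and the negative eigenvalues are simple. Simplicity is now settled: after work of Sun \cite{Sun}, Badreddine, Killip and Vi\c{s}an \cite{BKV} proved it for all real $u\in H^s$, $s>-\frac12$. Finiteness does not extend that far. Gassot and G\'erard \cite{GG} studied infinite sums of solitons, for which $N(u)=\infty$, and Pan and Tian \cite{PT} gave smooth integrable examples. Sufficient conditions for finiteness follow by comparison with $|D|-u$. Breteaux, Faupin and Grasselli \cite{BFG} bounded the number of eigenvalues of that operator under logarithmic decay and regularity assumptions, and Shargorodsky \cite{Sh} obtained an $L\log L$ bound on the circle. These bounds have unspecified constants, and they do not decide when $N(u)$ is finite.

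Our first result decides this question. Let
\[
R_a(x)=\frac{2\im a}{|x-a|^2}\quad(\im a>0),\qquad \rho(x)=\frac1{1+x^2}.
\]
The $R_a$ are the soliton profiles, and $\int R_a=2\pi$. Repetitions and the empty sum are allowed when we speak of sums of solitons. For real $\varphi\in L^1(\rho\,dx)$, put
\[
\Gamma(\varphi)(x)=\frac1{2\pi}\int_\R\frac{E(\varphi(y)-\varphi(x))}{(x-y)^2}\,dy\in[0,\infty],\qquad E(t)=e^t-1-t.
\]

\begin{theorem}\label{thm:char}
Let $u\in H^s(\R)$ be real, $s>-\frac12$, and let $n\ge0$ be an integer. The following are equivalent.
\begin{enumerate}[\upshape(a)]
\item $N(u)\le n$.
\item There is a sum $R$ of at most $n$ solitons such that $L_{u-R}\ge0$.
\item There are a sum $R$ of at most $n$ solitons and a real $\varphi\in L^1(\rho\,dx)$ such that
\begin{equation}\label{eq:ric}
u+\Gamma(\varphi)\le R+|D|\varphi
\end{equation}
in the sense of distributions.
\end{enumerate}
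\end{theorem}

Thus $N(u)$ is the least number of solitons whose subtraction removes all bound states. Inequality \eqref{eq:ric} plays the role that the Riccati inequality and the Miura map play for Schr\"odinger operators \cite{KPST}. Condition (b) is in the spirit of the Adamyan-Arov-Krein theorem, as treated by Treil and Volberg \cite{TV}. One explicit choice of $\varphi$ gives the critical decay rate together with its constant.

\begin{cor}\label{cor:decay}
Let $u\in L^2(\R)$ be real and locally bounded above. Then
\begin{align*}
\limsup_{|x|\to\infty}|x|\log^2|x|\,u(x)<\frac\pi4&\quad\Longrightarrow\quad N(u)<\infty,\\
\liminf_{|x|\to\infty}|x|\log^2|x|\,u(x)>\frac\pi4&\quad\Longrightarrow\quad N(u)=\infty.
\end{align*}
\end{cor}

We turn to the size of $N(u)$. For $0\le V\in L^2$ with $V\not\equiv0$ and
\begin{equation}\label{eq:logmom}
\int_\R V(x)\log(2+|x|)\,dx<\infty,
\end{equation}
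set $m=\frac1{2\pi}\int V$, $f=V/\int V$ and
\begin{equation}\label{eq:S}
\cS=\int_\R f\log f\,dx+\iint_{\R^2}f(x)f(y)\log|x-y|\,dx\,dy+\log2\pi.
\end{equation}
This is the deficit in the logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL,Bec}. It is finite and nonnegative, and it vanishes on multiples of a soliton. Let $\Phi(\cS)\ge1$ be the solution of $\Phi-1-\log\Phi=\cS$.

\begin{theorem}\label{thm:entropy}
Let $u\in L^2(\R)$ be real, and suppose that $V=\max(u,0)\not\equiv0$ satisfies \eqref{eq:logmom}.
\begin{enumerate}[\upshape(i)]
\item For all $t>0$ one has $N(tV)\ge\lceil tm\rceil$, and
\begin{equation}\label{eq:sumrule}
\int_0^\infty\big(N(tV)-\lceil tm\rceil\big)\frac{dt}{t^2}=m\cS.
\end{equation}
\item One has
\begin{equation}\label{eq:bound}
N(u)<1+m\Phi(\cS)\le1+\frac{e}{e-1}\,m(1+\cS).
\end{equation}
Moreover $N(u)\le1$ if $m(1+\cS)\le1$.
\item For all integers $j,r\ge0$ and all $\epsilon>0$, there is a positive rational potential $u$ with $|m-j|<\epsilon$, $m\cS<r+\epsilon$ and $N(u)\ge1+j+r$.
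\end{enumerate}
\end{theorem}

In the class of potentials considered by Wu there is a sharp bound, and it needs no boundedness assumption.

\begin{theorem}\label{thm:L2}
If $u\not\equiv0$ is real and $u,xu\in L^2(\R)$, then
\[
\frac1{2\pi}\int_\R u\,dx\le N(u)<1+\Big(\frac{\|u\|_2\|xu\|_2}{2\pi}\Big)^{1/2}.
\]
For $u=cR_i$ with any $c>0$, the left side and the square root both equal $c$, and $N(u)=\lceil c\rceil$.
\end{theorem}

Theorem \ref{thm:char} and Corollary \ref{cor:decay} are proved in Section \ref{sec:char}, and the other two theorems in Section \ref{sec:size}. By \cite{BKV}, all the eigenvalues being counted are simple. The conditions $u,xu\in L^2$ imply \eqref{eq:logmom}. Corollary \ref{cor:decay} shows that no smaller power of the logarithm in \eqref{eq:logmom} guarantees finiteness. The lower bound in Theorem \ref{thm:L2} is predicted by the trace formulas of Kaup and Matsuno \cite{KM}, and we prove it for all real $u\in L^1\cap H^s$.

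One question remains. By (iii), the constant $e/(e-1)\approx1.58$ in \eqref{eq:bound} cannot be lowered below $1$, and the examples suggest that $N(u)<1+m(1+\cS)$ always holds. Part (ii) gives this when $N(u)\le2$ or $\cS=0$. Also $\Phi(\cS)/(1+\cS)\to1$ both as $\cS\to0$ and as $\cS\to\infty$. We have not proved the suggested inequality in general.

\section{Characterization of Finite Discrete Spectrum}\label{sec:char}

This section contains the proof of Theorem \ref{thm:char}. We may assume $s\le0$. Let $\cF$ be the span of the functions $(x+i)^{-k}$, $k\ge1$, which is dense in $H^{1/2}_+$ and in $H^1_+$. To $R=\sum_{j=1}^nR_{a_j}$ we attach the Blaschke product
\[
B(x)=\prod_{j=1}^n\frac{x-a_j}{x-\bar a_j},\qquad \bar B\,DB=R.
\]

\begin{lemma}\label{lem:ba}
If $R$ is a sum of $n$ solitons and $L_{u-R}\ge0$, then $N(u)\le n$.
\end{lemma}
\begin{proof}
We have $Q_u(Bg)=Q_{u-R}(g)\ge0$ for $g\in H^{1/2}_+$, and $BH^{1/2}_+$ has codimension $n$ in $H^{1/2}_+$.
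\end{proof}

The next lemma is a Picone inequality. The double integral that appears in its proof is the one in Carleson's formula for the Dirichlet integral \cite{Car}.

\begin{lemma}\label{lem:picone}
Let $\mu$ be a finite positive measure and let $\varphi\in L^1(\rho\,dx)$ be real. Suppose that
\begin{equation}\label{eq:weak}
\langle u,\psi\rangle+\int\psi\,\Gamma(\varphi)\,dx\le\int\psi\,d\mu+\int\varphi\,|D|\psi\,dx
\end{equation}
for all $0\le\psi\in C_c^\infty$. Then $Q_u(g)+\int|g|^2d\mu\ge0$ for all $g\in\cF$.
\end{lemma}
\begin{proof}
After a small perturbation, $g$ has no real zeros. Put $\psi=|g|^2$. Let $|D|_\epsilon$ denote \eqref{eq:absD} with the integral restricted to $|x-y|>\epsilon$. If $|\psi|+|\psi''|\le A\rho$, then $\big||D|_\epsilon\psi\big|\le CA\rho$ uniformly in $0\le\epsilon\le1$. This applies to $\psi$, and uniformly to its smooth cutoffs $\psi(x)\chi(x/T)$, $T\ge1$. Dominated convergence and Fatou's lemma therefore extend \eqref{eq:weak} to $\psi=|g|^2$.

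Write $a=\psi(x)$, $b=\psi(y)$ and $t=\varphi(y)-\varphi(x)$. Symmetrizing in $x$ and $y$ gives
\[
\int\varphi\,|D|_\epsilon\psi-\int\psi\,\Gamma(\varphi)\le\frac1{4\pi}\iint_{|x-y|>\epsilon}\frac{2(b-a)t-aE(t)-bE(-t)}{(x-y)^2}\,dx\,dy.
\]
The numerator is concave in $t$. Its maximum is attained at $e^t=b/a$ and equals $(b-a)\log(b/a)$. So the right side is at most $\frac12\int\psi\,|D|_\epsilon\log\psi$. Letting $\epsilon\to0$ and using \eqref{eq:weak}, we obtain
\[
\langle u,\psi\rangle-\int\psi\,d\mu\le\int\psi\,|D|\log|g|\,dx.
\]
For nonreal $c$,
\[
|D|\log|x-c|=-\frac{|\im c|}{|x-c|^2}\le\frac{\im c}{|x-c|^2}=\partial_x\arg(x-c),
\]
with equality when $c=-i$. Since $-i$ is the only pole of $g$, it follows that $|D|\log|g|\le\partial_x\arg g$. Finally, $\int\psi\,\partial_x\arg g=(Dg,g)$.
\end{proof}

Solutions of \eqref{eq:ric} will be built from the Jost solution at negative energy. When $\kappa$ is large, this solution has no zeros and \eqref{eq:BK} below is the Bock-Kruskal transformation \cite{BK}, as analyzed in \cite{KLV}. We need to allow zeros, and to count them.

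\begin{lemma}\label{lem:jost}
Let $u\in C_c^\infty$ be real, and let $-\kappa<0$ not be an eigenvalue of $L_u$. Put $W=1+(L_u+\kappa)^{-1}C_+u$. Then $W$ has no real zeros. The number of its zeros $a_j$ in the upper half-plane is at most the number of eigenvalues of $L_u$ below $-\kappa$. With $R=\sum R_{a_j}$ and $\varphi=\log|W|^2$,
\begin{equation}\label{eq:BK}
u+\Gamma(\varphi)=R+|D|\varphi+\kappa-\kappa e^{-\varphi}.
\end{equation}
\end{lemma}
\begin{proof}
The equation $(D+\kappa)(W-1)=C_+(uW)$ shows that $W-1\in H^k_+$ for every $k$. It can be rewritten as $DW+(\kappa-u)W=\kappa-C_-(uW)$. With $w=|W|^2$, multiplication by $\overline W$ gives
\[
\overline WDW+(\kappa-u)w=\kappa+G,\qquad G=\overline W\big(\kappa-C_-(uW)\big)-\kappa\in H^-.
\]
Hence $\im G=-\frac12w'$. An element of $H^-$ is determined by its imaginary part, so $G=C_-Dw$ and $\re G=-\frac12|D|w$. Therefore
\begin{equation}\label{eq:real}
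\re(\overline WDW)+(\kappa-u)w=\kappa-\tfrac12|D|w.
\end{equation}
At a real zero of $W$, \eqref{eq:real} would give $|D|w=2\kappa>0$, while \eqref{eq:absD} would give $|D|w<0$. So there is no real zero.

Since $W\to1$ at infinity in the closed upper half-plane, it has finitely many zeros $a_1,\dots,a_n$, counted with multiplicity. Write $W=BF$. Then $\log F\in H^+$, so $\partial_x\arg F=|D|\log|F|$ and
\[
\re(\overline WDW)=w\big(R+\tfrac12|D|\varphi\big).
\]
By \eqref{eq:absD}, $w^{-1}|D|w=|D|\varphi-2\Gamma(\varphi)$. Dividing \eqref{eq:real} by $w$ now yields \eqref{eq:BK}.

To count the zeros, take $h=p(x)/\prod_j(x-\bar a_j)$ with $p\ne0$ a polynomial of degree less than $n$. Put $f=W\bar h$. The zeros of $W$ cancel the poles of $\bar h$, so $f\in H^1_+$. By \eqref{eq:real},
\begin{equation}\label{eq:neg}
Q_u(f)+\kappa\|f\|_2^2=\int|h|^2\big(\kappa-\tfrac12|D|w\big)-\int w\re(\bar hDh).
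\end{equation}
The first integral is the real part of
\[
\int|h|^2(\kappa+G)=\int\bar h\cdot\bar f\,\big(\kappa-C_-(uW)\big).
\]
It vanishes, because both factors on the right belong to $H^-$. Thus $\frac12\int|h|^2|D|w=\kappa\|h\|_2^2$. Next, $|h|^2$ lies below its Poisson extension in the upper half-plane. Comparing normal derivatives gives $2\re(\bar hDh)\ge|D||h|^2$ on $\R$, so
\[
\int w\re(\bar hDh)\ge\frac12\int w\,|D||h|^2=\frac12\int|h|^2|D|w=\kappa\|h\|_2^2.
\]
Hence \eqref{eq:neg} is negative definite on a space of dimension $n$.
\end{proof}

The following estimate lets us send $\kappa$ to zero.

\begin{lemma}\label{lem:apriori}
Let $\varphi$ be real and bounded, with
\[
\int\varphi\rho=0,\qquad\int\rho\,\Gamma(\varphi)\le A+\int|\varphi|\rho.
\]
Then $\int\varphi^2\rho\le C(A)$.
\end{lemma}
\begin{proof}
Since $(x-y)^2\le(1+x^2)(1+y^2)$, we have
\[
J:=\frac1{2\pi}\iint\rho(x)^2\rho(y)E(\varphi(y)-\varphi(x))\,dx\,dy\le\int\rho\,\Gamma(\varphi).
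\]
Let $\varphi_-=\max(-\varphi,0)$. Jensen's inequality in $y$ gives $J\ge\frac12\int\rho^2E(\varphi_-)$. Apply Young's inequality $pt\le E(t)+(1+p)\log(1+p)$ with $p=8/\rho$ and $t=\varphi_-$. It gives
\[
\int|\varphi|\rho=2\int\varphi_-\rho\le\frac14\int\rho^2E(\varphi_-)+C\le\frac J2+C.
\]
So $J$, $\int|\varphi|\rho$ and $\int\rho^2e^{-\varphi}$ are bounded in terms of $A$. Jensen's inequality in $x$ gives $J\ge\frac14\int\rho E(\varphi-c)$, where $c=\int\varphi\rho^2/\int\rho^2$ is bounded. Hence $\int\rho e^\varphi$ is bounded too. The claim follows from the pointwise inequality
\[
\varphi^2\le2e^\varphi+4\rho e^{-\varphi}+2\log^2\rho.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Lemma \ref{lem:picone} with $d\mu=R\,dx$ shows that (c) implies (b), and Lemma \ref{lem:ba} shows that (b) implies (a). Assume (a). We may take $n=N(u)$.

Choose real $u_k\in C_c^\infty$ converging to $u$ in $H^s$. The form bounds give
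\[
Q_{u_k}(f)\ge(1-\epsilon_k)Q_u(f)-\epsilon_k\|f\|_2^2
\]
with $0<\epsilon_k\to0$. So for large $k$, $L_{u_k}$ has at most $n$ eigenvalues below $-\epsilon_k$. Pick $\kappa_k\in(\epsilon_k,2\epsilon_k)$ such that $-\kappa_k$ is not an eigenvalue. Lemma \ref{lem:jost} provides sums $R^{(k)}$ of at most $n$ solitons, and smooth bounded $\varphi_k$, with
\begin{equation}\label{eq:approx}
u_k+\Gamma(\varphi_k)\le R^{(k)}+|D|\varphi_k+\kappa_k.
\end{equation}
Subtracting a constant from $\varphi_k$ does not affect \eqref{eq:approx}, so we arrange that $\int\varphi_k\rho=0$. Integrate \eqref{eq:approx} against $\rho$ and note that $|D|\rho=(1-x^2)\rho^2$. Lemma \ref{lem:apriori} then shows that $\varphi_k$ is bounded in $L^2(\rho\,dx)$.

Pass to a subsequence along which $\varphi_k$ converges weakly to some $\varphi$, and the parameters of the solitons converge in the closed half-plane or to infinity. Then
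\[
R^{(k)}\to\mu=R+2\pi\sum_{j=1}^l\delta_{x_j}
\]
as distributions, where $R$ is a sum of $n'$ solitons and $n'+l\le n$. For $0\le\psi\in C_c^\infty$, the functional $\varphi\mapsto\int\psi\,\Gamma(\varphi)$ is convex, and it is lower semicontinuous on $L^2(\rho\,dx)$ by Fatou's lemma. It is therefore weakly lower semicontinuous. Since $|D|\psi=O(\rho)$, we obtain \eqref{eq:weak} in the limit.

It remains to show that $l=0$. By Lemma \ref{lem:picone}, $Q_{u-R}(g)\ge0$ for those $g\in\cF$ that vanish at all the $x_j$. No nonzero linear combination of evaluations at real points is continuous in the $H^{1/2}_+$ norm, because a nonzero exponential sum is not in $L^2((0,\infty),d\xi/(1+\xi))$. Such $g$ are therefore dense in $H^{1/2}_+$, and $L_{u-R}\ge0$. Lemma \ref{lem:ba} gives $n\le n'$. Hence $l=0$, which proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:decay}]
Let $\tau(x)=\log(2-ix)$ and $\varphi=\log|\tau|$. The harmonic extension of $\varphi$ is $\re\log\tau$, so
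\[
|D|\varphi=-\re\frac1{(2-ix)\tau}=\frac{\pi/2+o(1)}{|x|\log^2|x|}\qquad(|x|\to\infty).
\]
The function $\varphi$ is even and increases with $|x|$, and $|\varphi'|\le1/(|x|\log|x|)$ for $|x|>1$. Fix $0<\delta<1$. The region $|y|<|x|^{1-\delta}$ contributes $O(|x|^{-1-\delta}\log\log|x|)$ to $\Gamma(\varphi)(x)$. Outside this region,
\[
|\varphi(y)-\varphi(x)|\le\frac{\big|\log|y/x|\big|}{(1-\delta)\log|x|}.
\]
We use $E(t)\le\frac12t^2e^{|t|}$, dominated convergence, and $\int_\R(1-t)^{-2}\log^2|t|\,dt=\pi^2$. Letting $\delta\to0$ afterwards, we get
\[
\Gamma(\varphi)(x)\le\frac{\pi/4+o(1)}{|x|\log^2|x|}.
\]
Under the first hypothesis, $u+\Gamma(\varphi)-|D|\varphi$ is thus negative for large $|x|$. It is also locally bounded above. So it is at most $nR_i$ for some $n$, and $N(u)\le n$.

Now assume the second hypothesis, and let $R$ be any finite sum of solitons. There is $c>\pi/4$ such that $u-R\ge c/(|x|\log^2|x|)$ for large $|x|$. The constant $\frac14$ in Hardy's inequality is sharp, and Hermite functions are dense in the Schwartz space. Hence there is $G(t)=tp(t)e^{-t^2}$, with $p$ a polynomial, such that
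\[
\pi\int_0^\infty|G'|^2dt<c\int_0^\infty|G|^2\frac{dt}{t^2}.
\]
Let $f_T=G(\tau/T)\in H^1_+$. The map $\tau$ sends the upper half-plane $\C_+$ injectively into $\{\re\tau>0,\ |\im\tau|<\pi/2\}$. As $T\to\infty$,
\[
(Df_T,f_T)=2\iint_{\C_+}|f_T'|^2\le\frac{2\pi+o(1)}T\int_0^\infty|G'|^2dt.
\]
On bounded sets $f_T=O(1/T)$. The substitution $t=T^{-1}\log|x|$ and Fatou's lemma therefore give
\[
\int(u-R)|f_T|^2\ge\frac{2c-o(1)}T\int_0^\infty|G|^2\frac{dt}{t^2}.
\]
So $Q_{u-R}(f_T)<0$ for large $T$. Condition (b) fails for every $n$, and $N(u)=\infty$.
\end{proof}

\section{Size of the Discrete Spectrum}\label{sec:size}

In this section we count eigenvalues by transferring the problem to the unit circle $\T$. The individual eigenvalues are not preserved by the transfer, but their number is. Integrals over $\T$ are normalized to have total mass one, and $\eta_n=1+\frac12+\dots+\frac1n$. Put
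\[
z=e^{i\theta}=\frac{x-i}{x+i},\qquad d\theta=2\rho\,dx,\qquad v=\frac u{2\rho},
\]
so that $v\,d\theta=u\,dx$. For a polynomial $p=\sum_{j\ge0}p_jz^j$, define
\[
q_v(p)=\sum_jj|p_j|^2-\int_\T v|p|^2.
\]

\begin{lemma}\label{lem:circle}
If $u\in L^1\cap H^s$ is real and $s>-\frac12$, then $N(u)$ is the index of $q_v$ on the polynomials. Moreover $N(u)\ge\frac1{2\pi}\int u$.
\end{lemma}
\begin{proof}
The space $\cF$ consists of the functions $p(z(x))$ with $p(1)=0$, and $Q_u(p\circ z)=2\pi q_v(p)$. To remove the constraint, let $\chi_l=\eta_l^{-1}\sum_{j=1}^lz^j/j$. Then $\chi_l(1)=1$, $|\chi_l|\le1$, $\chi_l\to0$ on $\T\setminus\{1\}$, and $q_0(\chi_l)=1/\eta_l\to0$. By dominated convergence, $q_v(p-p(1)\chi_l)\to q_v(p)$ for every $p$. So the constraint does not change the index.

If $N(u)=n<\infty$, Theorem \ref{thm:char} gives a sum $R$ of at most $n$ solitons with $N(u-R)=0$. Testing the corresponding form on $p=1$ gives $\int u\le\int R\le2\pi n$.
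\end{proof}

Now let $V$ be as in Theorem \ref{thm:entropy}, and let $\nu=V/(2m\rho)$, a probability density on $\T$. The assumptions $V\in L^2$ and \eqref{eq:logmom} imply $\int_\T\nu\log\nu<\infty$. Put $\ell(\theta,\theta')=-\log|e^{i\theta}-e^{i\theta'}|$. By Young's inequality, $\iint|\ell|\,\nu(\theta)\nu(\theta')<\infty$. Since $|z(x)-z(y)|=2|x-y|\sqrt{\rho(x)\rho(y)}$, formula \eqref{eq:S} becomes
\begin{equation}\label{eq:Scircle}
\cS=\int_\T\nu\log\nu-\iint_{\T^2}\ell(\theta,\theta')\nu(\theta)\nu(\theta').
\end{equation}

We expand in the Fourier modes of the arclength $\sigma(\theta)=\int_0^\theta\nu(t)\,dt$, a device used for the Steklov problem by Hersch, Payne and Schiffer \cite{HPS}. The appearance of \eqref{eq:Scircle} as a regularized trace has a precedent in the work of Morpurgo \cite{Mor} on spheres. The functions $e_k=e^{ik\sigma}$, $k\in\mathbb Z$, form an orthonormal basis of $L^2(\nu)$. Define sequences $r_k$ by
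\[
r_k(j)=j^{-1/2}\,\widehat{e_k\nu}(j),\qquad j\ge1.
\]
The Fourier coefficients of $\ell(\cdot,0)$ are $1/(2|j|)$ for $j\ne0$, and $0$ for $j=0$. Abel summation therefore gives
\begin{equation}\label{eq:bk}
\iint_{\T^2}\ell(\theta,\theta')\,(e_k\nu)(\theta)\,\overline{(e_k\nu)(\theta')}=\tfrac12\big(\|r_k\|^2+\|r_{-k}\|^2\big).
\end{equation}
In particular, each $r_k$ is square summable.

\begin{lemma}\label{lem:gram}
For $k,l\ge1$,
\begin{equation}\label{eq:gram}
(r_k,r_l)=\frac{\delta_{kl}}k+(r_{-l},r_{-k}).
\end{equation}
Furthermore $2\sum_{k\ge1}\|r_{-k}\|^2=\cS$.
\end{lemma}
\begin{proof}
From $e_k'=ik\nu e_k$ we get $j\,\widehat{e_k}(j)=k\,\widehat{e_k\nu}(j)$. Also $\widehat{e_l\nu}(0)=0$. Hence
\[
(r_k,r_l)-(r_{-l},r_{-k})=\sum_{j\ne0}\frac1j\,\widehat{e_k\nu}(j)\overline{\widehat{e_l\nu}(j)}=\frac1k\int_\T e_k\bar e_l\,\nu=\frac{\delta_{kl}}k.
\]
Parseval's formula applies here because $e_k$ is continuous, $e_l\nu$ is integrable and the series converges absolutely.

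Let $\theta(\sigma)$ be an increasing inverse of $\sigma$, extended by $\theta(\sigma+2\pi)=\theta(\sigma)+2\pi$. Then $\theta'(\sigma)=1/\nu(\theta(\sigma))$ almost everywhere. Put $\Delta_h=\theta(\sigma+h)-\theta(\sigma)$ and
\[
\omega(h)=\int_\T\log\frac{|e^{ih}-1|}{|e^{i\Delta_h}-1|},
\]
where the mean is taken in $\sigma$. The function $\omega$ is even and integrable. By \eqref{eq:bk} and \eqref{eq:gram},
\[
\widehat\omega(k)=\|r_{-|k|}\|^2\ge0\qquad\text{for all }k\in\mathbb Z.
\]
We claim that $\omega(h)\to\int_\T\nu\log\nu$ as $h\to0^+$. Granting this, Fej\'er's theorem gives
\[
\|r_0\|^2+2\sum_{k\ge1}\|r_{-k}\|^2=\int_\T\nu\log\nu.
\]
The lemma then follows from \eqref{eq:Scircle} and the case $k=0$ of \eqref{eq:bk}.

To prove the claim, note that $\int_\T\Delta_h=h$. For $h\le\pi$, the arc complementary to $[\theta(\sigma),\theta(\sigma+h)]$ carries at least half the mass of $\nu$. So $\Delta_h\le2\pi-c$ with $c>0$ depending only on $\nu$, and
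\[
\omega(h)=-\int_\T\log(\Delta_h/h)+O(h).
\]
We have $\Delta_h\ge\int_\sigma^{\sigma+h}\theta'$. By Jensen's inequality, the main term is at most $-\int_\T\log\theta'=\int_\T\nu\log\nu$. For the reverse inequality, apply Fatou's lemma to the functions $-\log(\Delta_h/h)+\epsilon\Delta_h/h$, which are bounded below. This gives $\liminf\omega(h)\ge\int_\T\nu\log\nu-\epsilon$ for every $\epsilon>0$.
\end{proof}

\begin{prop}\label{prop:trace}
There are numbers $\mu_1\ge\mu_2\ge\cdots$, tending to zero, such that
\begin{equation}\label{eq:count}
N(tV)=1+\#\{k\ge1:tm\mu_k>1\}\qquad(t>0)
\end{equation}
and
\begin{equation}\label{eq:trace}
\mu_k\ge\frac1k,\qquad\sum_{k\ge1}\Big(\mu_k-\frac1k\Big)=\cS.
\end{equation}
\end{prop}
\begin{proof}
On square summable sequences, let $K_\pm=\sum_{k\ge1}(\cdot,r_{\pm k})r_{\pm k}$ and $K=K_++K_-$. By Lemma \ref{lem:gram}, $K_-\ge0$ has trace $\cS/2$. The Gram matrix of $(r_k)_{k\ge1}$ is $\operatorname{diag}(1/k)+M$, where $M\ge0$ also has trace $\cS/2$. This matrix has the same nonzero eigenvalues as $K_+$. Hence $K$ is compact, and its eigenvalues satisfy $\mu_k\ge1/k$. Ky Fan's inequality gives $\sum_{k\le n}\mu_k\le\eta_n+\cS$.

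Conversely, the $\mu_k$ are the nonzero eigenvalues of the Gram matrix of $(r_k)_{k\ne0}$. Compressing it to the indices $-l\le k\le n$ gives
\[
\sum_{k\le n+l}\mu_k\ge\eta_n+\sum_{k=1}^n\|r_{-k}\|^2+\sum_{k=1}^l\|r_{-k}\|^2.
\]
Let $n\to\infty$, so that $\eta_{n+l}-\eta_n\to0$, and then let $l\to\infty$. This proves \eqref{eq:trace}.

Write a polynomial as $p=p_0+\sum_{j\ge1}c_jz^j/\sqrt j$. For $k\ne0$, its coefficient along $e_k$ in $L^2(\nu)$ is $(c,r_k)$. Therefore
\[
q_{tm\nu}(p)=\|c\|^2-tm(Kc,c)-tm\Big|\int_\T p\nu\Big|^2.
\]
The sequence $c$ and the number $\int_\T p\nu$ can be chosen independently. So \eqref{eq:count} follows from Lemma \ref{lem:circle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
(i) Since $\lceil tm\rceil=1+\#\{k\ge1:tm>k\}$, the difference $N(tV)-\lceil tm\rceil$ counts the $k$ for which $1/(m\mu_k)<t\le k/m$. Integrating against $dt/t^2$ gives $m\sum(\mu_k-1/k)=m\cS$.

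(ii) We have $N(u)\le N(V)$. Let $n=N(V)-1$, so that $m\mu_k>1$ for $k\le n$. If $n<m$, then $n<m\Phi(\cS)$. Otherwise \eqref{eq:trace} gives
\[
m\cS>\sum_{k=1}^n\Big(1-\frac mk\Big)_+\ge\int_m^n\Big(1-\frac mx\Big)dx=m\Big(\frac nm-1-\log\frac nm\Big),
\]
and again $n<m\Phi(\cS)$. The second inequality in \eqref{eq:bound} follows from $\log\Phi\le\Phi/e$. The last assertion follows from $\mu_1\le1+\cS$.

(iii) Fix a small $\delta>0$. If $r=0$, take $v=j+\delta$. If $r\ge1$, let $0<b<1$ and
\[
\Lambda=-\log(1-b^2),\qquad P=\frac{1-b^2}{|1-bz^r|^2},\qquad v=j+\delta+\frac{(1+\delta)r}\Lambda P.
\]
The corresponding $u=2\rho v$ is positive and rational. As $b\to1$, we have $m\to j+\delta$. Since $\int_\T P=1$ and $\int_\T P\log P=\Lambda$, convexity gives
\[
m\cS\le m\int_\T\nu\log\nu\le(1+\delta)r.
\]

On polynomials $p$ of degree at most $j$, we have $q_v(p)\le-\delta\int_\T|p|^2$. Next put
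\[
g_k=-\Lambda^{-1/2}z^k\log(1-bz^r),\qquad0\le k<r.
\]
These functions are mutually orthogonal for $q_v$, because $v$ is a function of $z^r$. Their Taylor series give $q_0(g_k)=r+O(1/\Lambda)$. By subharmonicity, $\int_\T P|g_k|^2\ge\Lambda$. So $q_v(g_k)\le-\delta r+O(1/\Lambda)$.

The Taylor coefficients of $g_k$ are $O(\Lambda^{-1/2})$, and $\|g_k\|_\infty=O(\Lambda^{1/2})$. Hence the cross terms of $q_v$ between $g_k$ and a fixed polynomial are $O(\Lambda^{-1/2})$. For $b$ close to $1$, $q_v$ is thus negative definite on the span of $1,z,\dots,z^j,g_0,\dots,g_{r-1}$. Replace each $g_k$ by a Taylor polynomial of high degree. Lemma \ref{lem:circle} then gives $N(u)\ge1+j+r$.
\end{proof}

For Theorem \ref{thm:L2} we combine Lemma \ref{lem:circle} with the trace formulas of G\'erard and Kappeler \cite{GK}. They state the following. For real $v\in L^2(\T)$ with mean $\bar v$, let $\lambda_0\le\lambda_1\le\cdots$ be the eigenvalues of the operator defined by $q_v$ on the Hardy space of $\T$. Then $\gamma_k=\lambda_k-\lambda_{k-1}-1\ge0$ for $k\ge1$, and
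\begin{equation}\label{eq:GK}
\bar v=-\lambda_0-\sum_{k\ge1}\gamma_k,\qquad\int_\T v^2-\bar v^2=2\sum_{k\ge1}k\gamma_k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:L2}]
The hypotheses imply $u\in L^1$, so the lower bound is part of Lemma \ref{lem:circle}. The dilation $u\mapsto\alpha u(\alpha\,\cdot)$ preserves both $N(u)$ and $\|u\|_2\|xu\|_2$. We may therefore assume $\|u\|_2=\|xu\|_2$, and then
\[
\int_\T v^2=\frac1{4\pi}\int_\R(1+x^2)u^2\,dx=\frac{\|u\|_2\|xu\|_2}{2\pi}.
\]
Suppose that $N(u)\ge n+1$ for an integer $n\ge0$. Then $\lambda_n<0$, by Lemma \ref{lem:circle}. We must show that $\int_\T v^2>n^2$, which is clear if $\bar v>n$. If $\bar v\le n$, then \eqref{eq:GK} gives
\[
0>\lambda_n=n-\bar v-\sum_{k>n}\gamma_k\ge n-\bar v-\frac{\int_\T v^2-\bar v^2}{2(n+1)}.
\]
Consequently $\int_\T v^2>n^2+(n-\bar v)(n+2-\bar v)\ge n^2$. Finally, $u=cR_i$ corresponds to $v=c$, and the index of $q_c$ is $\lceil c\rceil$.
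\end{proof}

We close with a consequence of the proof of Proposition \ref{prop:trace}. Its case $n=1$ is the inequality of Chang and Marshall \cite{CM} with the sharp constant $e$. That case was recently proved by Frank and Ivanisvili \cite{FI} by a different method.

\begin{cor}
Let $f_1,\dots,f_n$ be holomorphic in the unit disk, vanish at the origin, and be orthonormal for the Dirichlet form $q_0$. Then
\[
\int_\T\exp\Big(\sum_{k=1}^n|f_k|^2\Big)\le e^{\eta_n},
\]
with equality for $f_k=z^k/\sqrt k$.
\end{cor}
\begin{proof}
By approximation and Fatou's lemma, we may assume that the $f_k$ are polynomials. Let $Y=\sum|f_k|^2$ and $\nu=e^Y/\int_\T e^Y$. Expanding in the basis $(e_k)$, now including $e_0$, gives
\[
\int_\T Y\nu\le\sum_{k\le n}\mu_k+\|r_0\|^2\le\eta_n+\int_\T\nu\log\nu.
\]
It remains to note that $\int_\T Y\nu-\int_\T\nu\log\nu=\log\int_\T e^Y$.
\end{proof}

\end{document}
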